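\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gr}{\mathscr{G}}
\newcommand{\hr}{\mathscr{H}}
\newcommand{\yr}{\mathscr{Y}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Nat}{\mathbf{N}}
\newcommand{\cc}{C_c^{\infty}}
\newcommand{\cg}{C_c^{\infty}(\gr)}
\newcommand{\ck}{C_c^{k}(\gr)}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Analytic indices for Lie groupoids\\ without the homotopy quotient}
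\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elliptic operator on a Lie groupoid $\gr$ has an index in $K_0(\cg)$. Carrillo Rouse proved that the symbol class determines this index once it is sent to $K_0(\ck)$, $k<\infty$, and homotopic classes are identified. We show that one may take $k=\infty$, and that homotopies are needed only near the points whose isotropy group has a noncompact identity component. In particular, every foliation has an analytic index morphism with values in $K_0(\cg)$ itself. For finite $k$, no quotient is needed as soon as the anchor vanishes nowhere. A Fredholm determinant gives converse statements.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} Primary 19K56; Secondary 22A22, 58J22.

\noindent\textbf{Keywords.} Lie groupoids, Convolution algebras, K-theory, Index theory.

\section{Introduction}

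Lie groupoids give a common setting for the index problems of families, coverings, foliations, Lie groups and manifolds with boundary. An elliptic operator $P$ on a Lie groupoid $\gr\rightrightarrows M$ has two basic invariants:
\begin{itemize}
\item a topological one, $[\sigma_P]\in K^0(A^*\gr)$;
\item an algebraic one, $\ind(P)\in K_0(\cg)$, which pairs with cyclic cocycles.
\end{itemize}
The first determines the image of the second in $K_0(C_r^*(\gr))$, through the analytic index $\ind_a$ of \cite{MP}. It need not determine $\ind(P)$. For the group $\Rr$, Connes showed that nonproportional differential operators have different indices \cite[II.10.$\gamma$]{Co}.

Carrillo Rouse \cite{Ca1} found an intermediate statement. For $k<\infty$, let $K_0^{h,k}(\gr)$ be the cokernel of the difference of evaluations
$$e_1-e_0:K_0(C_c^k(\gr\times[0,1]))\longrightarrow K_0(\ck).$$
He constructed a morphism $\ind_a^{h,k}:K^0(A^*\gr)\to K_0^{h,k}(\gr)$ sending $[\sigma_P]$ to the class of $\ind(P)$. In \cite{Ca2} he passed to $K_0^F(\gr)=\varprojlim_k K_0^{h,k}(\gr)$, and deduced that the pairing of $\ind(P)$ with a bounded continuous cyclic cocycle depends only on $[\sigma_P]$. For later work on these pairings see \cite{Ca3,PPT,Pe}. The localized $K$-theory of \cite{PPT} is again defined by a homotopy relation, and the index of \cite{Pe} lies in the $K$-theory of an algebra of operators of order $-1$.

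In this paper we show that both the quotient and the loss of regularity can often be avoided. Let $\rho:A\gr\to TM$ be the anchor, and put
\begin{align*}
Z_\infty&=\{x\in M:\text{the identity component of $\gr_x^x$ is not compact}\},\\
Z_k&=\{x\in Z_\infty:\rho_x=0\}\qquad(k<\infty).
\end{align*}
For $W\subset M$ open, let $K_0^{W,k}(\gr)$ be the quotient of $K_0(\ck)$ by the smooth homotopies supported over $W$. Thus $K_0^{\emptyset,k}(\gr)=K_0(\ck)$. For every $k\in\Nat\cup\{\infty\}$ and every open set $W\supset Z_k$ we construct a morphism $\ind_a^{W,k}$ making the following diagram commute (Theorem \ref{main}):
\[
\xymatrix{
\{\text{elliptic operators}\}\ar[d]_{\sigma}\ar[rr]^-{\ind}&&K_0(\cg)\ar[d]\\
K^0(A^*\gr)\ar[rr]^-{\ind_a^{W,k}}&&K_0^{W,k}(\gr).
}
\]
These morphisms refine those of \cite{Ca1,Ca2}. The case $W=M$ only requires quantizing paths of symbols, so the content of the theorem lies in shrinking $W$. The main points are the following.
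\begin{itemize}
\item[(a)] If the isotropy groups have compact identity components, there is an index morphism
$$K^0(A^*\gr)\longrightarrow K_0(\cg).$$
This covers foliations, and all Lie group actions with compact or discrete stabilizers. The pairing of $\ind(P)$ with any cyclic cocycle, continuous or not, then depends only on $[\sigma_P]$.

\item[(b)] If the anchor vanishes nowhere, then, whatever the isotropy groups are, there is an index morphism
$$K^0(A^*\gr)\longrightarrow K_0(\ck)\qquad\text{for every }k<\infty.$$
In fact all homotopies become trivial after the loss of one derivative, so that $K_0^F(\gr)=\varprojlim_kK_0(\ck)$.

\item[(c)] Neither hypothesis can be dropped, and (b) is false for $k=\infty$. Suppose for instance that $M$ is compact, the orbits are embedded, and the isotropy groups have finitely many components. Then $[\sigma_P]$ determines $\ind(P)\in K_0(\cg)$ for all $P$ \emph{if and only if} all isotropy groups are compact. Corollary \ref{iff} also gives an equivalence for finite $k$. We do not obtain a necessary and sufficient condition for arbitrary groupoids.
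\end{itemize}

For proper groupoids (a) is known, because $\cg$ is then stable under holomorphic calculus; see \cite{Ca2}. For coverings, indices in the $K$-theory of a smooth algebra go back to Connes and Moscovici \cite{CM}. The survey \cite{Ko} says, in its discussion of foliations, that $\ind(P)$ depends in general on more than $[\sigma_P]$. By (a), this does not happen for holonomy groupoids.

Two of our tools have well-known models. The first is the fragmentation lemma for diffeomorphism groups \cite{Ban}, which we imitate for complete symbols. The second is the principle that stabilization by polynomially decaying sequences forces invariance under smooth homotopies. It is due to Cuntz and Thom \cite{CuT}, who built on work of Kasparov and Higson, and it was extended in \cite{CoT,AC}. Those results concern algebras which have been stabilized by an operator ideal or a sequence ideal. Here we find the room for such a stabilization inside $\ck$, in the spirit of the stability theorem of Hilsum and Skandalis \cite{HS}, and we give a direct proof by an Eilenberg swindle.

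Section 2 fixes notation and lists the standard facts that we use. Section 3 reduces the problem to homotopies in small open subgroupoids. Section 4 proves two homotopy invariance results, and Section 5 constructs the obstruction. The index morphisms are defined in Section 6.

\section{Lie groupoids}

Throughout, $\gr\rightrightarrows M$ is a second countable Hausdorff Lie groupoid with source $s$ and range $r$. Non-Hausdorff holonomy groupoids are treated in Remark \ref{fol}. The base may have boundary or corners, but the fibers $\gr_x=s^{-1}(x)$ have none. We assume $q=\dim\gr_x\geq1$. (For $q=0$ the index is just the map $K^0(M)=K_0(\cc(M))\to K_0(\cg)$.) For $U\subset M$ we write $\gr_U^U=r^{-1}(U)\cap s^{-1}(U)$. The Lie algebroid is $A\gr=\ker ds|_M$, with anchor $\rho=dr$. We give it a metric, and $S^*\gr$ is the sphere bundle of $A^*\gr$.

Continuous, compactly supported families $\nu=(\nu_x)$ of measures on the fibers $\gr_x$ form an associative algebra, with product
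\begin{equation}\label{conv}
\int\varphi\,d(\nu\nu')_x=\iint\varphi(\gamma\eta)\,d\nu_{r(\eta)}(\gamma)\,d\nu'_x(\eta).
\end{equation}
We fix a smooth Haar system $(\mu_x)$ and identify $f\in\ck$ with $(f\mu_x)$. Then \eqref{conv} is the usual convolution. A function $\phi$ on $M$ is identified with $(\phi(x)\delta_x)$. For $k<\infty$ and $C\subset\gr$ compact, the $C^k$ norm satisfies
\begin{equation}\label{norm}
\|fg\|_k\leq c_{k,C}\|f\|_k\|g\|_k\qquad\text{if }\supp f,\ \supp g\subset C.
\end{equation}

\subsection{Quasi-isomorphisms}

For algebras, $K_0$ means algebraic $K$-theory, and $B^+$ is the unitization of $B$. Let $I$ be an ideal in a unital algebra $R$. A \emph{quasi-isomorphism} for $(R,I)$ is a triple $(p,p',w)$, where $p,p'\in M_n(R)$ are idempotents and $w\in p'M_n(R)p$ is an isomorphism from $p$ to $p'$ modulo $I$. It has a class $[p,p',w]\in K_0(I)$. We use the following standard facts \cite{Bas,We}.
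\begin{itemize}
\item[(K1)] The class is natural in $(R,I)$ and additive under direct sums. It depends on $w$ only modulo $I$, and it vanishes if $w$ is an isomorphism. Moreover $[p,p'',w'w]=[p,p',w]+[p',p'',w']$.
\item[(K2)] Its image in $K_0(R)$ is $[p]-[p']$.
\item[(K3)] If $[1_n,1_n,w]=0$, then for some $l$ the matrix $w\oplus1_l$ is congruent modulo $I$ to an element of $GL_{n+l}(R)$. This is the exactness of $K_1(R)\to K_1(R/I)\to K_0(I)$, together with the lifting of elementary matrices.
\item[(K4)] For any algebra $B$, the diagonal corner embeddings $B\to M_n(B)$ all induce the same isomorphism on $K_0$. A sum of morphisms with mutually orthogonal images induces the sum of the induced maps.
\end{itemize}

\subsection{Elliptic operators}

For $m\in\Rr$, let $\Psi^m(\gr)$ be the space of $\gr$-pseudodifferential operators of order $m$ and type $(1,0)$ with compactly supported kernel. Let $S^m$ be the corresponding space of symbols on $A^*\gr$, vanishing outside a compact subset of $M$. We have $\Psi^{-\infty}(\gr)=\cg$, and we put $\F(\gr)=\Psi^\infty(\gr)/\cg$. The properties below are those of the ordinary calculus with parameters \cite[\S18.1]{Ho}, applied on the fibers $\gr_x$; see \cite{MP,NWX,ALN}.
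\begin{itemize}
\item[(P1)] $\Psi^\infty(\gr)$ is a filtered algebra. The principal symbol gives multiplicative isomorphisms $\Psi^m/\Psi^{m-1}\cong S^m/S^{m-1}$. Their inverses are induced by one linear map $\Op$, with $\Op(\phi)=\phi$ for $\phi\in\cc(M)$.
\item[(P2)] If $a\in M_n(\F(\gr))$ has negative order, then $1+a$ is invertible, with inverse the asymptotic sum of the $(-a)^j$.
\item[(P3)] The calculus is local: $\F(\gr)$ is the algebra of compactly supported sections of a sheaf of filtered algebras on $M$, and (P1) holds over each open set. The support of an element is the singular support of its kernel, and $\Op$ does not increase supports. If $\hr$ is an open subgroupoid with unit space $U$, then $\F(\hr)$ is the ideal of elements of $\F(\gr)$ supported in $U$.
\end{itemize}

An \emph{elliptic operator} of order $m$ acts between the vector bundles given by two idempotents $p,p'\in M_n(C^\infty(M))$, and has a homogeneous principal symbol which is invertible on $S^*\gr$. If $M$ is not compact, we require as usual that $m=0$ and that the operator have entries in $\Psi^0(\gr)+C^\infty(M)$. An elliptic operator $P$ is a quasi-isomorphism for the pair $(\Psi^\infty(\gr)+C^\infty(M),\cg)$, and $\ind(P)=[p,p',P]$. In the same way every invertible $Q\in1+M_n(\F(\gr))$ has an index, and $\ind(QQ')=\ind(Q)+\ind(Q')$.

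The group $K^0(A^*\gr)$ is the relative $K$-group of $C_0(M)\to C_0(S^*\gr)$. It has the following description \cite[\S2]{AS}, \cite[II.2]{Ka}.
\begin{itemize}
\item[(P4)] Every element of $K^0(A^*\gr)$ is the symbol class of an elliptic operator of order $0$. Two symbols have the same class if and only if, after adding and composing with bundle isomorphisms over $M$, they are joined by a smooth path of invertible symbols on $S^*\gr$ which is constant outside a compact subset of $M$.
\end{itemize}

\section{Localization of the index}

We first show that two operators with the same symbol class have indices which differ by homotopies supported in arbitrarily small open subgroupoids.

\begin{definition}
For an open subgroupoid $\hr\subset\gr$, let $N(\hr)$ be the image of
$$e_1-e_0:K_0(\cc(\hr\times[0,1]))\longrightarrow K_0(\cg).$$
\end{definition}

\begin{proposition}\label{loc}
Let $(\hr_i)$ be open subgroupoids of $\gr$ whose unit spaces $U_i$ cover $M$. If $P_0$ and $P_1$ are elliptic operators with the same class in $K^0(A^*\gr)$, then
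$$\ind(P_1)-\ind(P_0)\in N:=\sum_iN(\hr_i).$$
\end{proposition}

\begin{proof}
Call $Q\in1+M_n(\F(\gr))$ \emph{small} if it is the value at $t=1$ of an invertible element $\mathbf Q\in1+M_n(\F(\gr\times[0,1]))$ such that $\mathbf Q=1$ at $t=0$ and $\mathbf Q-1$ is supported in some $U_i\times[0,1]$. By (P3), $\mathbf Q$ and its inverse then lie in $1+M_n(\F(\hr_i\times[0,1]))$. Evaluating the index of $\mathbf Q$ at $0$ and $1$ gives $\ind(Q)\in N(\hr_i)$. So the group $E_n$ generated by the small elements satisfies $\ind(E_n)\subset N$.

By a \emph{partition} for a compact set $L\subset M$ we mean nonnegative functions $\phi_1,\dots,\phi_l\in\cc(M)$, each supported in some $U_i$, whose sum is at most $1$ and equals $1$ near $L$. We write $\psi_0=0$ and $\psi_j=\phi_1+\dots+\phi_j$.

\emph{Step 1. If $a$ has negative order, then $1+a\in E_n$.}
Take a partition for $\supp a$. By (P2),
$$1+a=\prod_{j=1}^l(1+\psi_{j-1}a)^{-1}(1+\psi_ja)=\prod_{j=1}^l(1+b_j),\qquad b_j=(1+\psi_{j-1}a)^{-1}\phi_ja,$$
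with the factors ordered from left to right. Each $b_j$ has negative order and is supported in $\supp\phi_j$. The family $1+tb_j$ shows that $1+b_j$ is small.

\emph{Step 2. Let $g_t:S^*\gr\to GL_n(\Cc)$ be a smooth path with $g_0=1$ and $g_t=1$ outside a compact set $L\subset M$. If $Q\in1+M_n(\F(\gr))$ has order $0$ and principal symbol $g_1$, then $Q\in E_n$.}
Take a partition for $L$, and put
$$h_j(x,\xi,t)=g_{\psi_{j-1}(x)}(x,\xi)^{-1}\,g_{\psi_{j-1}(x)+t\phi_j(x)}(x,\xi).$$
Extend $h_j-1$ to a symbol of order $0$, using homogeneity and a cutoff in $|\xi|$. The element $1+\Op(h_j-1)$ is invertible by (P1) and (P2). It equals $1$ at $t=0$ and outside $\supp\phi_j$. So its value $Q_j$ at $t=1$ is small. The product $Q_1\cdots Q_l$ has principal symbol $g_1$, and Step 1 applies to $(Q_1\cdots Q_l)^{-1}Q$.

\emph{Step 3. Let $M$ be compact, $p\in M_n(C^\infty(M))$ an idempotent and $m\in\Rr$. Then $\Lambda_m=1-p+p\Op(\langle\xi\rangle^m)p$ belongs to $E_n$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.}
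Take a partition for $M$. After splitting its members into equal parts, we may assume $|m|\phi_j\leq1/4$. Put
$$\mathbf T_j^\pm=1-p+p\Op\big(\langle\xi\rangle^{\pm tm\phi_j}\big)p.$$
Derivatives of the exponent only produce powers of $\log\langle\xi\rangle$, so these elements have order $1/3$. By (P1), $\mathbf T_j^\pm\mathbf T_j^\mp-1$ has order $-1/3$. Hence $\mathbf T_j^-$ is invertible. It equals $1$ at $t=0$ and outside $\supp\phi_j$, so its value $T_j$ at $t=1$ is small.

Let $\varepsilon=1/(2l)$. Near any given $x\in M$, the element $pT_jp$ has order $-m\phi_j(x)+\varepsilon$ and principal symbol $\langle\xi\rangle^{-m\phi_j}p$. So near $x$ the product $(p\Lambda_mp)(pT_1p)\cdots(pT_lp)$ has order $1/2$ and principal symbol $p$ modulo $S^{-1/2}$. It follows that $\Lambda_mT_1\cdots T_l-1$ has order $-1/2$, and Step 1 applies.

\emph{Step 4. Conclusion.}
If $P$ is elliptic of order $m\neq0$, with source idempotent $p$, then $P\Lambda_{-m}$ has order $0$ and the same symbol on $S^*\gr$. By Step 3 it has the same index modulo $N$. So we may assume that $P_0$ and $P_1$ have order $0$. Bundle isomorphisms have index $0$. By (P4) we may therefore assume that both operators act from $p$ to $p'$, and that their symbols are joined by a path $\sigma_t$ as in (P4). Working modulo $\cg$, put
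$$Q=P_1P_0^{-1}+1-p',\qquad g_t=\sigma_t\sigma_0^{-1}+1-p'.$$
Step 2 gives $\ind(P_1)-\ind(P_0)=\ind(Q)\in N$.
\end{proof}

\section{Homotopy invariance for convolution algebras}

We now look for subgroupoids $\hr$ such that $N(\hr)$ vanishes, either in $K_0(\cg)$ or in $K_0(\ck)$. In both cases we use the following identity, valid for any differentiable path of idempotents $p_t$:
\begin{equation}\label{kato}
\dot p_t=a_tp_t-p_ta_t,\qquad\text{where }a_t=\dot p_tp_t-p_t\dot p_t.
\end{equation}

\subsection{Proper subgroupoids}

A groupoid $\hr$ is \emph{proper} if $\hr_L^L$ is compact for every compact set $L$ of units.

\begin{lemma}\label{proper}
Every $x\notin Z_\infty$ is a unit of a proper open subgroupoid of $\gr$. In particular $Z_\infty$ is closed.
\end{lemma}

\begin{proof}
Let $K$ be the identity component of $\gr_x^x$. It is compact, and $\gr_x^x\setminus K$ is closed in $\gr$. Choose an open set $\mathscr V=\mathscr V^{-1}\supset K$ whose closure $C$ is compact and satisfies $C\cap\gr_x^x=K$. The set
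$$\{(r(\gamma),s(\gamma),s(\eta)):\gamma,\eta\in C,\ s(\gamma)=r(\eta),\ \gamma\eta\notin\mathscr V\}$$
is compact. It does not contain $(x,x,x)$, because $K$ is a group. So it misses $U^3$ for some open neighbourhood $U\subset\mathscr V\cap M$ of $x$.

Thus any product of two elements of $C\cap\gr_U^U$ lies in $\mathscr V$. Taking one factor to be a unit, we get
$$\hr:=\mathscr V\cap\gr_U^U=C\cap\gr_U^U,$$
and $\hr$ is an open subgroupoid. For compact $L\subset U$ the set $\hr_L^L=C\cap\gr_L^L$ is compact. Finally, for $y\in U$ the group $\hr_y^y$ is compact and open in $\gr_y^y$, so $y\notin Z_\infty$.
\end{proof}

The next lemma is well known, and we include its short proof.

\begin{lemma}\label{properinv}
If $\hr$ is a proper open subgroupoid, then $N(\hr)=0$.
\end{lemma}

\begin{proof}
Let $p\in M_n(\cc(\hr\times[0,1])^+)$ be an idempotent. The nonscalar parts of the $p_t$ are supported in one compact subgroupoid $C=\hr_L^L$. By \eqref{norm}, the $C^k$ functions supported in $C$ form a Banach algebra $B_k$. The equation $\dot w_t=a_tw_t$, $w_0=1$, has a unique solution in $M_n(B_k^+)$, and this solution is invertible. By uniqueness it does not depend on $k$. So $w_1\in GL_n(\cc(\hr)^+)$, and \eqref{kato} gives $p_1=w_1p_0w_1^{-1}$.
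\end{proof}

\subsection{Groupoids with nowhere vanishing anchor}

Without properness, the solution $w_t$ above need not have compact support. We will truncate its series expansion on each dyadic interval, and place the resulting errors in orthogonal corners of a matrix algebra over $\ck$.

\begin{theorem}\label{hom}
Suppose that $\rho_x\neq0$ for all $x\in M$, and let $k<\infty$. Then the two maps
$$e_0,e_1:K_0(C_c^{k+1}(\gr\times[0,1]))\longrightarrow K_0(\ck)$$
are equal.
\end{theorem}

The corners come from the following lemma.

\begin{lemma}\label{iso}
Under the same hypotheses, let $L\subset M$ be compact and put $\kappa=2(k+q)$. There are $l\geq1$, a function $\theta\in\cc(M)$ equal to $1$ on $L$, and columns $u_m$ and rows $v_m$ of length $l$ $(m\geq1)$ with entries in the algebra \eqref{conv}, such that:
\begin{itemize}
\item[(i)] $v_mu_{m'}=\delta_{mm'}\theta$;
\item[(ii)] for each compact $C\subset\gr$ there are a compact $C'\subset\gr$ and a constant $c$ such that, for all $m,m'$ and all $f\in\ck$ supported in $C$, the matrix $u_mfv_{m'}$ belongs to $M_l(\ck)$, is supported in $C'$, and satisfies
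$$\|u_mfv_{m'}\|_k\leq c\,(mm')^\kappa\|f\|_k.$$
\end{itemize}
\end{lemma}

\begin{proof}
By the flow box theorem, each point of $M$ has a chart $\Omega\cong(-1,1)\times T$, with coordinates $y=(y_1,y')$, on which $\partial/\partial y_1=\rho(X)$ for some compactly supported section $X$ of $A\gr$. The right invariant vector field defined by $X$ is complete. Write $\exp(tX)(y)\in\gr_y$ for its trajectory from the unit $y$.

Let $\ell_m$ be the increasing affine bijection from $(-1,1)$ to $(\frac1{m+1},\frac1m)$. For $y\in\Omega$ put
$$h_m(y)=(\ell_m(y_1),y'),\qquad\beta_m(y)=\exp\big((\ell_m(y_1)-y_1)X\big)(y).$$
The arrow $\beta_m(y)$ has source $y$ and range $h_m(y)$, and the sets $h_m(\Omega)$ are pairwise disjoint. Given $\phi\in\cc(\Omega)$, define families of measures by
$$(u_m)_y=\phi(y)\,\delta_{\beta_m(y)},\qquad(v_m)_{h_m(y)}=\phi(y)\,\delta_{\beta_m(y)^{-1}},$$
and by $0$ over all other points. Then \eqref{conv} gives $v_mu_{m'}=\delta_{mm'}\phi^2$. It also gives
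\begin{align*}
(fv_m)(\gamma)&=\phi(y)\,f(\gamma\beta_m(y))&&\text{if }s(\gamma)=h_m(y),\\
(u_mf)(\gamma)&=\phi(y)\,f(\beta_m(y)^{-1}\gamma)\,J_m(\gamma)&&\text{if }r(\gamma)=h_m(y).
\end{align*}
Both functions vanish at all other arrows. Here $J_m$ is the Jacobian of $\gamma\mapsto\beta_m(y)^{-1}\gamma$ along the source fibers, with respect to $\mu$.

Write $z=h_m(y)$. Then $\beta_m(y)=\exp((z_1-y_1)X)(y)$ is a smooth function of $(y,z)$ which does not depend on $m$. For $y\in\supp\phi$, the pair $(y,z)$ stays in a compact subset of $\Omega\times\Omega$ independent of $m$. This gives the assertion on supports. Moreover $y=h_m^{-1}(z)$ is affine in $z$, with derivative of size $2m(m+1)$. So each differentiation in $\gamma$ costs a factor $O(m^2)$. Up to fixed smooth densities, $J_m$ is a $q\times q$ determinant of first derivatives. Hence
$$\|fv_m\|_k\leq c\,m^{2k}\|f\|_k,\qquad\|u_mf\|_k\leq c\,m^{2k+2q}\|f\|_k.$$

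Now choose $l$ such charts covering $L$, and functions $\phi_i$ in them such that $\theta=\sum\phi_i^2$ equals $1$ on $L$. The resulting elements $u_m^i$ form the required column, and the elements $v_m^i$ form the required row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
Let $p\in M_n(C_c^{k+1}(\gr\times[0,1])^+)$ be an idempotent. Choose a compact $L\subset M$ such that the nonscalar parts of the $p_t$ are supported in $\gr_L^L$. Let $B\subset\ck$ be the subalgebra of functions supported in $\gr_L^L$. The path $t\mapsto p_t\in M_n(B^+)$ is of class $C^1$ for the norm $\|\cdot\|_k$. We must show that
$$\omega=[p_0]-[p_1]\in K_0(B)$$
vanishes in $K_0(\ck)$.

Put $\nu=2\kappa+2$. Let $\mathscr R$ be the algebra of bounded sequences $(b_m)_{m\geq1}$ in $B^+$ whose nonscalar parts are supported in a common compact set. Let $\I\subset\mathscr R$ be the ideal of sequences in $B$ with $\|b_m\|_k=O(m^{-\nu})$. The formulas
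$$(\alpha_0b)_m=b_{2m},\qquad(\alpha_1b)_m=b_{2m+1},\qquad\epsilon(b)=b_1$$
define two endomorphisms of the pair $(\mathscr R,\I)$ and a morphism from it to $(B^+,B)$.

\emph{Step 1. Approximate transport.}
With $a_t$ as in \eqref{kato}, put
$$D_0=1,\qquad D_j(t,t')=\int_{t'}^ta_\tau D_{j-1}(\tau,t')\,d\tau,\qquad U(t,t')=\sum_{j<\nu}D_j(t,t').$$
Only boundedly many factors occur in the products considered in this step. So all supports stay in one compact set, and \eqref{norm} applies with one constant. We get $\|D_j(t,t')\|_k=O(|t-t'|^j)$ for $j<\nu$, and
$$\partial_tU(t,t')=a_tU(t,t')+O(|t-t'|^{\nu-1}).$$
We claim that, uniformly for $t,t',t''$ in any interval of length $\delta$,
\begin{equation}\label{transport}
\begin{aligned}
p_tU(t,t')-U(t,t')p_{t'}&=O(\delta^\nu),\\
U(t,t')U(t',t'')-U(t,t'')&=O(\delta^\nu).
\end{aligned}
\end{equation}
Indeed, each left side $E(t)$ lies in $M_n(B)$ and vanishes at $t=t'$. It satisfies $\dot E=a_tE+O(\delta^{\nu-1})$, where for the first line we use \eqref{kato}. Gronwall's lemma gives the claim.

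\emph{Step 2. A self-similar class.}
Number the dyadic intervals $I_m=[t_m^-,t_m^+]$ so that $I_1=[0,1]$ and $I_{2m},I_{2m+1}$ are the left and right halves of $I_m$. The length of $I_m$ is less than $2/m$. Define matrices over $\mathscr R$ by
$$\mathbf p^\pm=(p_{t_m^\pm})_m,\qquad\mathbf w=\big(p_{t_m^+}U(t_m^+,t_m^-)p_{t_m^-}\big)_m.$$
By \eqref{transport}, $\mathbf w$ is a quasi-isomorphism for $(\mathscr R,\I)$; an inverse modulo $\I$ is obtained by exchanging the endpoints. Let $\Xi=[\mathbf p^-,\mathbf p^+,\mathbf w]\in K_0(\I)$. We have
$$\alpha_0\mathbf p^-=\mathbf p^-,\qquad\alpha_0\mathbf p^+=\alpha_1\mathbf p^-,\qquad\alpha_1\mathbf p^+=\mathbf p^+.$$
By \eqref{transport} again, $(\alpha_1\mathbf w)(\alpha_0\mathbf w)\equiv\mathbf w$ modulo $\I$. So (K1) and (K2) give
\begin{equation}\label{self}
\Xi=\alpha_{0*}\Xi+\alpha_{1*}\Xi,\qquad\epsilon_*\Xi=\omega.
\end{equation}

\emph{Step 3. The swindle.}
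Take $u_m,v_m$ from Lemma \ref{iso}. Let $\iota,\iota'$ be injective self-maps of the positive integers with $\iota(m),\iota'(m)\leq3m$. For $b\in\I$ put
$$\Theta_{\iota,\iota'}(b)=\sum_mu_{\iota(m)}\,b_m\,v_{\iota'(m)}.$$
The terms are supported in a common compact set and have norm $O(m^{2\kappa-\nu})=O(m^{-2})$. So the sum belongs to $M_l(\ck)$. Since $\theta$ acts as the identity on $B$, Lemma \ref{iso}(i) gives
$$\Theta_{\iota,\iota'}(b)\,\Theta_{\iota',\iota''}(b')=\Theta_{\iota,\iota''}(bb').$$
Thus $\Theta_\iota=\Theta_{\iota,\iota}$ is an algebra morphism. Moreover $\Theta_\iota$ and $\Theta_{\iota'}$ are the diagonal corners of one morphism $M_2(\I)\to M_2(M_l(\ck))$. By (K4), all the $\Theta_\iota$ induce the same map $\Theta_*:K_0(\I)\to K_0(\ck)$.

The same argument applies to the morphism $\varphi:B\to M_l(\ck)$, $\varphi(b)=u_1bv_1$, if we compare $(u_1,v_1)$ with the first basis column and its transpose. It shows that $\varphi_*$ is the map induced by the inclusion $B\subset\ck$.

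Finally, with $\iota_0(m)=2m$ and $\iota_1(m)=2m+1$, we have an orthogonal sum of morphisms
$$\Theta_{\mathrm{id}}=\varphi\circ\epsilon+\Theta_{\iota_0}\circ\alpha_0+\Theta_{\iota_1}\circ\alpha_1.$$
Apply it to $\Xi$. By (K4) and \eqref{self} we obtain $\Theta_*\Xi=\varphi_*\omega+\Theta_*\Xi$. Hence $\varphi_*\omega=0$.
\end{proof}

\section{A determinant obstruction}

This section extends Connes' example. All the operators $1+ta$ below have principal symbol $1$.

\begin{theorem}\label{obs}
Let $x\in M$, with orbit $O$ and isotropy group $H=\gr_x^x$.
\begin{itemize}
\item[(i)] Suppose that $O$ is closed and embedded, and that $H$ is noncompact with finitely many components. Then there is an operator $a$ of negative order such that the classes $\ind(1+ta)$, $t\in\Rr$, are pairwise distinct in $K_0(\cg)$.
\item[(ii)] Suppose that $O=\{x\}$ and that $H$ has a continuous morphism onto $\Rr$. Then there is an operator $a$ of order $-1$ such that these classes are pairwise distinct in $K_0(\ck)$, for every $k\in\Nat\cup\{\infty\}$.
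\end{itemize}
\end{theorem}

\subsection{Reduction to a product groupoid}

\begin{lemma}\label{lie}
A noncompact Lie group $H$ with finitely many components has a closed cocompact subgroup $H'$ with a continuous surjective morphism $\chi:H'\to\Rr$.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Let $R_0$ be its radical, and let $KAN$ be an Iwasawa decomposition of the adjoint group of $H/R_0$. If $A\neq1$, take for $H'$ the preimage of $AN$, which maps onto $A$ and hence onto $\Rr$.

Otherwise $H/R_0$ is compact by Weyl's theorem, so $R_0$ is not compact. The series $R_{i+1}=\overline{[R_i,R_i]}$ ends with the trivial group, and its successive quotients are connected and abelian. Take $H'=R_i$, where $i$ is the first index such that $R_i/R_{i+1}$ is not compact.
\end{proof}

In case (i) we take $(H',\chi)$ from the lemma. In case (ii) we take $H'=H$ and the given morphism. Put $Y=\gr_x/H'$ and $d=\dim Y$. The map $\pi:Y\to M$ induced by $r$ is proper, because it is a bundle with compact fiber over the closed embedded orbit $O$.

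The principal $\Rr$-bundle $\gr_x/\ker\chi\to Y$ is trivial. So there is a smooth function $F:\gr_x\to\Rr$ with $F(\eta h)=F(\eta)+\chi(h)$ for $h\in H'$. Let $\yr=Y\times Y\times\Rr$ be the product of the pair groupoid of $Y$ with the group $\Rr$. For $y=\eta H'$ define
$$\lambda_y:\gr_{\pi(y)}\to\yr_y,\qquad\lambda_y(\gamma)=\big(\gamma y,\ y,\ F(\gamma\eta)-F(\eta)\big).$$
Up to translations this is the quotient map $\gr_x\to\gr_x/\ker\chi$, so it is a submersion. It depends smoothly on $y$, and $\lambda_y(\gamma\gamma')=\lambda_{\gamma'y}(\gamma)\lambda_y(\gamma')$. Hence
$$(\Phi\nu)_y=(\lambda_y)_*\nu_{\pi(y)}$$
defines a morphism $\Phi$ for the product \eqref{conv}. It preserves compactness of supports because $\pi$ is proper. Being an integration along the fibers of a submersion, it maps $\ck$ into $C_c^k(\yr)$.

Operators of negative order have integrable kernels, so $\Phi$ applies to them. Near a unit, choose coordinates $(v,w)$ on $\gr_{\pi(y)}$, centered at the unit and smooth in $y$, in which $\lambda_y(v,w)=v$. A kernel is there the inverse Fourier transform of a symbol $b(y,\xi,\zeta)$. Its integral in $w$ is the inverse Fourier transform of $b(y,\xi,0)$. Away from the units the kernel is smooth. Thus $\Phi$ maps $\Psi^{-m}(\gr)$ into $\Psi^{-m}(\yr)$ for $m>0$, and it restricts principal symbols along the injective maps $(d\lambda_y)^*$.

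\subsection{Proof of Theorem \ref{obs}}

Put $m=3d+9$ in case (i) and $m=1$ in case (ii). Let $a=\Op(\phi\langle\xi\rangle^{-m})$, where $\phi\in\cc(M)$ is nonnegative and $\phi(x)>0$. For $t>t'$, (P2) gives
$$\ind(1+ta)-\ind(1+t'a)=\ind(1+b),\qquad b\equiv(t-t')a\mod\Psi^{-2m}(\gr).$$
This index can be computed in the pair $(\Psi^{-m}(\gr)^+,\cg)$. The operator $h_0=\Phi(b)$ has a nonnegative principal symbol $\sigma$, homogeneous of degree $-m$, which is strictly positive over $\pi^{-1}(x)$. We assume that $\ind(1+b)$ vanishes and derive a contradiction.

\medskip
\emph{Case (ii).} It suffices to treat $k=0$. Here $\yr=\Rr$. Apply $\Phi$, and then (K3) for the commutative pair $(L_c^1(\Rr)^+,C_c(\Rr))$, where $L^1_c(\Rr)$ is the convolution algebra of compactly supported integrable functions. Taking the determinant of the resulting invertible matrix, we find $f\in C_c(\Rr)$ such that $1+h_0+f$ is invertible in $L_c^1(\Rr)^+$.

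Its Fourier transform is an entire function of exponential type without zeros, so it has the form $e^{\alpha z+\beta}$. It tends to $1$ along the real axis, so it equals $1$. Hence $h_0=-f$ is bounded. But $\sigma(\pm1)>0$ gives $h_0(u)=-c\log|u|+O(1)$ near $0$, with $c>0$. This is a contradiction.

\medskip
\emph{Case (i).} By $\Phi$ and (K3) there is an invertible matrix $1+h$ over $\Psi^{-m}(\yr)^+$ with
$$h\equiv h_0\oplus0\mod M_n(\cc(\yr)).$$
Fix a positive density on $Y$. For a matrix $f$ over $C_c(\yr)$ and $z\in\Cc$, let $\hat f(z)$ be the operator on $L^2(Y)^n$ with kernel
$$\int_\Rr f(y,y',u)e^{-izu}\,du.$$
The map $f\mapsto\hat f(z)$ is an algebra morphism.

Let $T$ be an operator whose kernel is of class $C^\nu$ and is supported in a fixed compact subset of $Y\times Y$. Its singular values satisfy
\begin{equation}\label{sv}
s_j(T)\leq c_\nu\,j^{-\nu/(d+1)}\,\|T\|_{C^\nu}.
\end{equation}
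For $d\geq1$ this follows from Weyl's law, since $T$ maps $L^2$ boundedly into the Sobolev space $H^\nu$. For $d=0$ the rank of $T$ is bounded. In particular, the $C^{d+2}$ norm of the kernel controls the trace norm $\|T\|_{\mathrm{tr}}$.

The source fibers of $\yr$ have dimension $d+1$. So the elements of $\Psi^{-m}(\yr)$ have kernels of class $C^{m-d-2}=C^{2d+7}$. Therefore $\hat h$ is an entire function with values in the trace class. Integrating by parts $d+5$ times in $u$, we get
\begin{equation}\label{decay}
\|\hat h(z)\|_{\mathrm{tr}}=O(|z|^{-d-5})\qquad(z\in\Rr,\ |z|\to\infty).
\end{equation}
The Fredholm determinant $\Delta(z)=\det(1+\hat h(z))$ is entire. It has no zeros, because $1+h$ is invertible. Write $\Delta=e^g$ with $g$ entire.

We claim that $g$ has exponential type zero. Let $h$ be supported in $|u|\leq R$, and let $0<\varepsilon<R$. The kernel $h$ is smooth for $u\neq0$. So $h=h_1+h_2$, where $h_1$ is of class $C^{2d+7}$ and supported in $|u|\leq\varepsilon$, and $h_2$ is smooth and supported in $|u|\leq R$. By \eqref{sv}, for every $\nu$,
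$$\|\hat h_1(z)\|_{\mathrm{tr}}\leq c\,e^{\varepsilon|z|},\qquad s_j(\hat h_2(z))\leq c_\nu\,j^{-\nu/(d+1)}e^{R|z|}.$$
We use the standard inequalities \cite{Si}
$$|\det(1+T)|\leq\prod_j(1+s_j(T)),\qquad s_{2j-1}(T_1+T_2)\leq s_j(T_1)+s_j(T_2).$$
We also use $\log(1+\alpha+\beta)\leq\alpha+\beta^\vartheta/\vartheta$, valid for $\alpha,\beta\geq0$ and $0<\vartheta\leq1$. Taking $\vartheta=\varepsilon/R$ and $\nu\vartheta>d+1$, we obtain
$$\operatorname{Re}g(z)\leq2\|\hat h_1(z)\|_{\mathrm{tr}}+\frac2\vartheta\sum_js_j(\hat h_2(z))^\vartheta\leq c_\varepsilon e^{\varepsilon|z|}.$$
The Borel--Carath\'eodory inequality gives $|g(z)|\leq c'_\varepsilon e^{2\varepsilon|z|}$, which proves the claim.

By \eqref{decay}, $\Delta$ tends to $1$ at both ends of the real axis, so $g$ is bounded on $\Rr$. An entire function of exponential type zero which is bounded on $\Rr$ is constant \cite[Ch.~6]{Bo}. Hence $\Delta\equiv1$.

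On the other hand, the trace of $\hat h(z)$ is the integral of its kernel over the diagonal. In local coordinates this is $(2\pi)^{-d}$ times the integral over $(y,\eta)$ of the complete symbol of $h_0$ at $(y,\eta,z)$, up to rapidly decreasing terms. So, as $z\to+\infty$,
$$\Tr\hat h(z)=c_0z^{d-m}+O(z^{d-m-1}),\qquad c_0=(2\pi)^{-d}\int_{T^*Y}\sigma(y,\eta,1)\,dy\,d\eta>0.$$
Since $d-m=-2d-9$, estimate \eqref{decay} gives
$$\Delta(z)=1+\Tr\hat h(z)+O(\|\hat h(z)\|_{\mathrm{tr}}^2)=1+c_0z^{-2d-9}+O(z^{-2d-10}).$$
This contradicts $\Delta\equiv1$.\qed

\section{Analytic indices of finite and infinite order}

We can now construct the morphisms described in the introduction.

\begin{definition}
For $W\subset M$ open and $k\in\Nat\cup\{\infty\}$, let $K_0^{W,k}(\gr)$ be the quotient of $K_0(\ck)$ by the image of $N(\gr_W^W)$.
\end{definition}

For every finite $l\leq k$ there are canonical maps
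\begin{equation}\label{can}
K_0^{W,k}(\gr)\longrightarrow K_0^{h,l}(\gr)\longrightarrow K_0(C_r^*(\gr)).
\end{equation}

\begin{theorem}\label{main}
Let $\gr\rightrightarrows M$ be a Lie groupoid, $k\in\Nat\cup\{\infty\}$, and $W$ an open set containing $Z_k$. There is a unique group morphism
$$\ind_a^{W,k}:K^0(A^*\gr)\longrightarrow K_0^{W,k}(\gr)$$
sending $[\sigma_P]$ to the class of $\ind(P)$ for every elliptic operator $P$. Its compositions with the maps \eqref{can} are $\ind_a^{h,l}$ and $\ind_a$.

In particular, if $Z_k=\emptyset$, there is a morphism
$$\ind_a^k:K^0(A^*\gr)\longrightarrow K_0(\ck)$$
sending $[\sigma_P]$ to the image of $\ind(P)$. This is the case
\begin{itemize}
\item[(i)] for $k=\infty$, if every isotropy group has compact identity component;
\item[(ii)] for every $k<\infty$, if this condition holds at the points where the anchor vanishes.
\end{itemize}
\end{theorem}

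\begin{proof}
Consider the following open subgroupoids:
\begin{itemize}
\item $\gr_W^W$;
\item for each $x\notin Z_\infty$, a proper open subgroupoid containing $x$, given by Lemma \ref{proper};
\item if $k<\infty$, the groupoid $\gr_V^V$, where $V=\{x:\rho_x\neq0\}$.
\end{itemize}
Their unit spaces cover $M$, since $W\supset Z_k$. For each of them, $N(\hr)$ maps to zero in $K_0^{W,k}(\gr)$. This holds by definition for the first, by Lemma \ref{properinv} for the second, and by Theorem \ref{hom} applied to $\gr_V^V$ for the third.

By Proposition \ref{loc}, the class of $\ind(P)$ in $K_0^{W,k}(\gr)$ depends only on $[\sigma_P]$. By (P4) this defines a unique map on $K^0(A^*\gr)$. It is additive because both the symbol class and the index are additive under direct sums. Its compositions with \eqref{can} agree with $\ind_a^{h,l}$ and $\ind_a$ on every symbol class, hence everywhere. For the last assertion take $W=\emptyset$.
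\end{proof}

\begin{remark}\label{fol}
The holonomy groupoid of a foliation has discrete isotropy, so (i) applies to it. Here the Hausdorff assumption is unnecessary, provided that $\cg$ and the longitudinal calculus are defined from charts as in \cite{Co}. Indeed, Proposition \ref{loc} uses only (K1) and (P1)--(P4). The groupoids of the foliation charts are open, Hausdorff and proper, so they replace Lemma \ref{proper}.
\end{remark}

The morphism $\ind_a^{h,k}$ was defined in \cite{Ca1} by a deformation. Let $\mathscr S_{r,c}(\gr^T)$ be the Schwartz type algebra of the tangent groupoid introduced there. Evaluation at $0$ and $1$ maps its $K_0$ group to $K^0(A^*\gr)$ and to $K_0(\cg)$. The main theorem of \cite{Ca1}, proved in detail in \cite{Ca2}, states that $\ind_a^{h,k}\circ e_0=e_1$ as maps into $K_0^{h,k}(\gr)$. When the anchor vanishes nowhere, this identity also holds without the quotient.

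\begin{corollary}
Suppose that $\rho_x\neq0$ for all $x$. Then, for every $k<\infty$,
$$\ind_a^k\circ e_0=e_1:K_0(\mathscr S_{r,c}(\gr^T))\longrightarrow K_0(\ck).$$
Moreover the canonical map $\varprojlim_kK_0(\ck)\to K_0^F(\gr)$ is an isomorphism.
\end{corollary}

\begin{proof}
By Theorem \ref{hom}, the map $K_0(C_c^{k+1}(\gr))\to K_0(\ck)$ factors through a map $j_k:K_0^{h,k+1}(\gr)\to K_0(\ck)$. The maps $j_k$ induce an inverse of the canonical map of projective limits. By uniqueness, $\ind_a^k=j_k\circ\ind_a^{h,k+1}$. So the identity follows from the one just recalled, taken at order $k+1$.
\end{proof}

Together with Theorem \ref{obs}, the main theorem gives exact criteria for two large classes of groupoids. We say that \emph{the index of order $k$ exists} if $[\sigma_P]$ determines the image of $\ind(P)$ in $K_0(\ck)$ for all elliptic $P$.

\begin{corollary}\label{iff}
\begin{itemize}
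\item[(i)] Suppose that the orbits are embedded and that the isotropy groups have finitely many components. Suppose also that $M$ is compact or that all orbits are closed. Then the index of order $\infty$ exists if and only if all isotropy groups are compact.
\item[(ii)] Suppose that the source fibers are connected and that the isotropy groups at the zeros of the anchor are nilpotent. Let $k<\infty$. Then the index of order $k$ exists if and only if these groups are compact.
\end{itemize}
\end{corollary}

\begin{proof}
Both conditions are sufficient by Theorem \ref{main}.

(i) If some isotropy group is not compact, then $Z_\infty$ is a nonempty closed saturated set. By Theorem \ref{obs}(i), it is enough to find a closed orbit in it. This needs an argument only when $M$ is compact. In that case $Z_\infty$ contains a minimal nonempty closed saturated set $Z$. Let $O\subset Z$ be an orbit. Its closure is saturated, because $r$ and $s$ are open, so $\overline O=Z$. Since $O$ is locally closed, $Z\setminus O$ is closed and saturated. By minimality, $O=Z$.

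(ii) If $\rho_x=0$, the orbit of $x$ is connected and of dimension $0$. So it equals $\{x\}$, and $H=\gr_x^x=\gr_x$ is connected. If $H$ is not compact, its quotient by its maximal torus, which is central, is a nontrivial simply connected nilpotent group. This group maps onto $\Rr$, and Theorem \ref{obs}(ii) applies.
\end{proof}

\begin{remark}
Let $\gr$ be the product of the pair groupoid of the circle with $\Rr$, or the $b$-groupoid of a compact manifold of dimension at least $2$ with nonempty boundary. The anchor vanishes nowhere, and there is a closed orbit with isotropy $\Rr$. So the index exists at every finite order, but not at order $\infty$. The classes $\ind(1+ta)$ of Theorem \ref{obs}(i) show that the kernel of
$$K_0(\cg)\longrightarrow\varprojlim_kK_0(\ck)$$
is uncountable.
\end{remark}

\end{document}
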